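\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Anderson Localization up to the Percolation Threshold\\ for Random Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

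\begin{abstract}
We study a planar Schr\"odinger operator whose magnetic field is a large constant $B_0$ plus an alloy-type random field. Periodic electric and magnetic backgrounds are allowed. Erd\H os and Hasler proved localization at the edges of the broadened Landau bands when the field is random on arbitrarily small scales. We prove exponential and dynamical localization in the entire band, outside a window whose ends tend to two classical percolation thresholds as $B_0\to\infty$. Neither small scales nor a tail condition are needed. For models with the symmetries of the square lattice and couplings supported on intervals, the two thresholds coincide. We also show that localization fails inside the window, so for these models the limit of the mobility edges is determined. For a piecewise linear profile the window has width $O(B_0^{-1/2+\e})$.
\end{abstract}

\medskip
{\it Running title:} Magnetic localization up to the percolation threshold

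\section{Introduction}

In a constant magnetic field $B_0>0$, a planar electron without spin can only have the energies $(2n+1)B_0$, $n\ge0$. When a stationary random field is added, each of these Landau levels spreads into a band. For large $B_0$ a classical picture predicts which states of the band are localized (see, e.g., \cite{T}). The cyclotron orbit drifts along a level line of $(2n+1)B(x)+V(x)$, where $B$ is the total field and $V$ the potential, so there should be localization as long as the level lines do not percolate. In this paper we establish this picture for random magnetic fields.

For random electric potentials, percolation was brought into localization proofs by Combes and Hislop \cite{CH} and Wang \cite{W}. Germinet, Klein and Schenker \cite{GKS} showed that each band contains a delocalized energy. Magnetic disorder is harder because it acts neither locally nor monotonically. The first results concerned fields with a zero flux condition \cite{KNNN} or stationary vector potentials \cite{HK,GHK,U}. For weak and diluted vector potentials of this kind, a transition was proved in \cite{DGR}. Erd\H os and Hasler \cite{EH1} found a Wegner estimate for fields with fluctuating flux, which Ueki \cite{U2} extended to Gaussian fields. In \cite[Theorem 2.5]{EH2} they deduced localization in small intervals at the edges of each Landau band, for large $B_0$. That theorem requires independent randomness on arbitrarily small length scales, $C^2$ densities, and a power law tail, of exponent greater than two, at the ends of the single site distribution.

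We keep the model of \cite{EH2}, remove the small scale and tail assumptions, and pass from the edges to the whole band outside a critical window. Without small scales the Wegner estimate of \cite{EH1} is not available. We replace it by two arguments.

First, the eigenvalues in a Landau band do increase with the field in squares of side up to a small multiple of $B_0$. We show this by descending through the Landau levels with the annihilation operator of the actual, nonconstant field. Together with a tunneling estimate and percolation, this gives the initial length scale estimate.

Second, on larger scales we exclude resonances by Cartan's estimate, following an idea of Bourgain \cite{B} that Kr\"uger \cite{K} developed for lattice potentials. A local change of flux changes the vector potential everywhere. We control this effect by complex gauge transformations, cell by cell.

\section{Model and Statement of Results}

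We consider $H=H_\omega=(-i\nabla-A_\omega)^2+V$ on $L^2(\R^2)$, where $\nabla\times A_\omega=B_\omega$ and
\begin{equation}\label{model}
B_\omega(x)=B_0+B_{\rm var}(x)+\mu\sum_{k=0}^\infty\ \sum_{z\in(2^{-k}\Z)^2}\omega_z^{(k)}\,u\big(2^k(x-z)\big).
\end{equation}
All data other than $B_0$ are fixed and satisfy the following hypothesis.

\begin{itemize}
\item[\bf (A)] $B_{\rm var}$ and $V$ are real, Lipschitz and $\Z^2$-periodic, and $\mu>0$. The profile $u\ge0$ is Lipschitz with compact support, and $U:=\sum_{z\in\Z^2}u(\cdot-z)\ge c_u>0$. The $\omega_z^{(k)}$ are independent, with laws $\nu_k$ supported in $[-\sigma_k,\sigma_k]$, where $\sum_k2^k\sigma_k<\infty$. The law $\nu_0$ has a density $v$ of bounded variation.
\end{itemize}

This covers the model of \cite[Theorem 2.5]{EH2}. It also allows $\nu_k=\delta_0$ for all $k\ge1$, which gives the ordinary alloy-type field, for instance with uniformly distributed couplings.

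Fix $n\ge0$. The classical energy, measured from the $n$-th Landau level, is
\[
W(x):=(2n+1)\big(B_\omega(x)-B_0\big)+V(x).
\]
It does not depend on $B_0$. Let $W_-$ and $W_+$ be the periodic functions obtained when every variable takes the smallest, respectively the largest, value in its support. Let $\Theta^-(h,r)$ be the probability that $[0,1]^2$ meets a connected component of $\{W<h\}$ of diameter at least $r$. Define $\Theta^+(h,r)$ in the same way with $\{W>h\}$, and set
\begin{align*}
h_n^-&:=\sup\{h:\ \Theta^-(h,r)\text{ decays exponentially in }r\},\\
h_n^+&:=\inf\{h:\ \Theta^+(h,r)\text{ decays exponentially in }r\}.
\end{align*}
The first theorem locates these two numbers.

\begin{theorem}\label{thm:perc}
Assume {\bf (A)}.
\begin{itemize}
\item[(a)] $\min W_-<h_n^-\le h_n^+<\max W_+$.
\item[(b)] Suppose that each $\supp\nu_k$ is an interval or a point. Then $h_n^\pm$ are the percolation thresholds: almost surely $\{W<h\}$ has an unbounded component if $h>h_n^-$, and $\{W>h\}$ has one if $h<h_n^+$.
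\item[(c)] If, in addition, $u$, $B_{\rm var}$ and $V$ are invariant under the eight symmetries of $[-1,1]^2$, then $h_n^-=h_n^+$.
\end{itemize}
\end{theorem}

For $x\in\Z^2$ let $\one_x$ be the indicator function of $x+[0,1)^2$. Let $P_E$ be the projection onto $\ker(H-E)$, and let $\|\cdot\|_p$ denote the Schatten norms. For a bounded Borel set $I$ we define the eigenfunction correlator
\[
\Gamma_I(x,y):=\sum_{E\in I}\|\one_xP_E\|_2\,\|\one_yP_E\|_2 .
\]

\begin{definition}
$H$ is {\em localized in} $I$ if almost surely its spectrum in $I$ is pure point, with eigenfunctions $\psi$ for which $\|\one_x\psi\|$ decays exponentially, and if
\[
\sup_{x,y\in\Z^2}(1+|x-y|)^q\,\EE\,\Gamma_I(x,y)<\infty\qquad\text{for every }q>0.
\]
\end{definition}

In this case $\|\one_xe^{-itH}\one_I(H)\one_y\|\le\Gamma_I(x,y)$. Hence there is strong dynamical localization, that is, $\EE\sup_t\||x|^qe^{-itH}\one_I(H)\one_0\|<\infty$ for all $q>0$. We write $\cB_n:=[2nB_0,(2n+2)B_0]$. Our main result is the following.

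\begin{theorem}\label{thm:main}
Assume {\bf (A)}, and let $n\ge0$ and $\e>0$. Put
\[
J:=(2n+1)B_0+(h_n^--\e,\ h_n^++\e).
\]
Then for all sufficiently large $B_0$:
\begin{itemize}
\item[(a)] $H$ is localized in $\cB_n\setminus J$.
\item[(b)] $H$ is not localized in $J$. More precisely, if the spectrum in $J$ is almost surely pure point, then $\sum_x|x|^2\,\EE\,\Gamma_J(0,x)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The band edges $E_n^\pm$ of \cite{EH2} are $(2n+1)B_0+\min W_-$ and $(2n+1)B_0+\max W_+$. By \cite[Lemma 4.2]{EH2}, almost surely every energy between them is within $O(B_0^{-1/2})$ of the spectrum. Theorem~\ref{thm:perc}(a) shows that we recover localization at these edges, in intervals whose length does not depend on $B_0$.
\end{remark}

\begin{remark}
In the situation of Theorem~\ref{thm:perc}(c) the result is asymptotically sharp. The energies in $\cB_n$ with no localized neighborhood form a nonempty set, and after subtraction of $(2n+1)B_0$ this set converges to the single point $h_n^-=h_n^+$. If moreover $B_{\rm var}=V=0$ and the $\nu_k$ are even, then $W$ and $-W$ have the same law and this point is $0$.
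\end{remark}

Part (a) follows from a quantitative criterion.

\begin{theorem}\label{thm:crit}
Assume {\bf (A)}, and let $n\ge0$ and $0<\e<\frac12$. There is $b_*$ with the following property. If $B_0=b\ge b_*$, $|h|\le b$ and
\begin{equation}\label{crit}
\min\Big\{\Theta^-\big(h+b^{-1/2+\e},b^{1-\e}\big),\ \Theta^+\big(h-b^{-1/2+\e},b^{1-\e}\big)\Big\}\le b^{-3000},
\end{equation}
then $H$ is localized in a neighborhood of $(2n+1)b+h$.
\end{theorem}

When the correlation length of the percolation problem is known, we obtain a rate.

\begin{corollary}\label{cor:hat}
Assume {\bf (A)} with $B_{\rm var}=V=0$, $\nu_k=\delta_0$ for $k\ge1$, and
\[
u(x)=\max\big\{0,\ 1-\max(|x_1|,|x_2|,|x_1-x_2|)\big\}.
\]
Suppose that $v$ is bounded away from zero near the median $m$ of $\nu_0$. Then Theorem~\ref{thm:main} holds with
\[
J=\big\{E:\ |E-(2n+1)(B_0+\mu m)|<B_0^{-1/2+\e}\big\}.
\]
\end{corollary}

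Note that the transition is located by the median of the couplings and not by their mean.

\begin{remark}
One expects exactly one delocalized energy per band already at fixed $B_0$. We do not prove this. For general profiles we obtain no rate for the window and, unlike \cite{EH2}, no formula for the required size of $B_0$. Singular laws $\nu_0$ are not covered.
\end{remark}

Section~\ref{sec:det} contains the deterministic estimates. Theorem~\ref{thm:perc} is proved in Section~\ref{sec:perc}. The localization statements are proved in Section~\ref{sec:loc}, and the failure of localization in Section~\ref{sec:deloc}. We write $b=B_0$ and $\|\cdot\|_X$ for the norm of $L^2(X)$. The positive constants $C,c$ may depend on the data in {\bf (A)}, on $n$ and on $\e$. Except in Section~\ref{sec:deloc}, they do not depend on $b$.

\section{Deterministic Estimates}\label{sec:det}

\subsection{Good cells}

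For a bounded field $B$ we always use a continuous, divergence free potential $A=(-\partial_2\Phi,\partial_1\Phi)$ with $\Delta\Phi=B$, and we put $\Pi=-i\nabla-A$. The operator $H=\Pi^2+V$ is essentially self-adjoint on $C_0^\infty$ \cite{LS}. Its domain lies in $H^2_{\rm loc}$ and contains the compactly supported $H^2$ functions.

We use two standard bounds, both uniform in $B$. Let $M:=1+|E|+\|V\|_\infty$. The diamagnetic inequality for $e^{-H/M}$ gives
\begin{equation}\label{weyl}
\|\one_X\one_{(-\infty,E+1]}(H)\|_2^2\le CM|X|,
\end{equation}
and the same holds for Dirichlet restrictions of $H$. Next, let $\chi\in C_0^\infty$ satisfy $|\nabla\chi|\le C/d$ and $|\Delta\chi|\le C/d^2$, and let $X$ contain the $d$-neighborhood of $\supp\nabla\chi$. Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|[H,\chi]\phi\|\le C\big(d^{-2}+d^{-1}M^{1/2}\big)\big(\|\phi\|_X+\|(H-E)\phi\|_X\big).
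\end{equation}

Dirichlet restrictions have edge states between the Landau levels. We therefore describe decay without imposing boundary conditions. An {\em $\ell$-cell} is a square $Q=\ell(j+[0,1)^2)$ with index $j\in\Z^2$, and $Q^*$ is the concentric open square of side $3\ell$.

\begin{definition}
The cell $Q$ is {\em $(\eta,K)$-good} at $E$ if
\[
\|\phi\|_Q\le\eta\|\phi\|_{Q^*}+K\|(H-E)\phi\|_{Q^*}\qquad\text{for all }\phi\in H^2_{\rm loc}(\R^2).
\]
For an open square $\Lambda$ we set
\[
\kappa(\Lambda,E):=\inf\big\{\|(H-E)\phi\|:\ \phi\in H^2(\R^2),\ \supp\phi\subset\Lambda,\ \|\phi\|=1\big\}.
\]
\end{definition}

If two fields agree on an open square, their potentials differ there by the gradient of a harmonic function. So goodness and $\kappa$ depend only on $B$ and $V$ near $\overline{Q^*}$ and $\overline\Lambda$, respectively. The function $\kappa(\Lambda,\cdot)$ is $1$-Lipschitz. It is bounded below by the distance to the spectrum of $H$, and also by the distance to the Dirichlet spectrum in $\Lambda$. If $X$ is a union of $(\eta,K)$-good $\ell$-cells and $X^*$ is the union of the corresponding $Q^*$, then summing squares gives
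\begin{equation}\label{sum}
\|\phi\|_X\le3\eta\|\phi\|_{X^*}+3K\|(H-E)\phi\|_{X^*}.
\end{equation}

\subsection{Outer bound on the spectrum}

Let $D=\Pi_1+i\Pi_2$, defined on the form domain of $\Pi^2$. The Dirac operator is essentially self-adjoint, so $D^*=\Pi_1-i\Pi_2$ on the same domain, and
\begin{equation}\label{ladder}
D^*D=\Pi^2-B,\qquad DD^*=\Pi^2+B.
\end{equation}
These relations are a classical tool for perturbed Landau levels; see, e.g., \cite{RT}.

\begin{lemma}\label{lem:outer}
If $0<B_-\le B\le B_+$ with constants $B_\pm$, then
\[
\sigma(H)\subset\bigcup_{j\ge0}\big[(2j+1)B_-+\inf V,\ (2j+1)B_++\sup V\big].
\]
\end{lemma}

\begin{proof}
If a self-adjoint operator has no spectrum in $(\alpha,\beta)$, then after adding a function with values in $[c_-,c_+]$ it has none in $(\alpha+c_+,\beta+c_-)$. So we may take $V=0$. By \eqref{ladder}, $\Pi^2\ge B_-$. Suppose that $\Pi^2$ has no spectrum in $((2j-1)B_+,(2j+1)B_-)$, as is the case for $j=0$. Then $DD^*$ has none in $(2jB_+,(2j+2)B_-)$. Neither has $D^*D$, since the two spectra agree away from zero. Adding $B$ gives the statement for $j+1$.
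\end{proof}

For the rest of this section we assume, for some constant $w$, that
\begin{equation}\label{standing}
\begin{gathered}
B-b\text{ and }V\text{ have supremum norm and Lipschitz constant at most }w,\\
E=(2n+1)b+h,\qquad |h|\le w .
\end{gathered}
\end{equation}
We put $W=(2n+1)(B-b)+V$. Constants may depend on $w$.

\subsection{The classically forbidden region}

Fix $0<\e<\frac12$ and set $\delta:=b^{-1/2+\e}$ and $s:=b^{-1/2+2\e/3}$.

\begin{lemma}\label{lem:forb}
For large $b$, every $s$-cell $Q$ that contains a point $x_0$ with $|W(x_0)-h|\ge\delta/2$ is $(\frac1{100},b)$-good at $E$.
\end{lemma}

\begin{proof}
By locality we may replace $B,V$ by $B(x_0),V(x_0)$ outside the disc of radius $4s$ about $x_0$. Put $T=H-E$ and $\lambda_0=W(x_0)-h$. By Lemma~\ref{lem:outer},
\[
\sigma(T)\subset[\lambda_0-Cs,\lambda_0+Cs]\cup\{|\lambda|\ge b\}.
\]
Let $\beta=b^{1-\e/3}$ and $m=\lceil6/\e\rceil$, and define the following functions of $\lambda$:
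\[
g=\frac1{1+i\lambda/\beta},\qquad p=\Big(1-\frac\lambda{\lambda_0}\Big)g^m,\qquad q=\frac i\beta(g+\dots+g^m)+\frac{g^m}{\lambda_0}.
\]
Then $1=p+\lambda q$ and $|q|\le Cb^{1/2}$. On the first part of $\sigma(T)$ we have $|p|\le Cs/\delta$. On the second part $|p|\le Cb^{1/2}|\lambda|(\beta/|\lambda|)^m\le Cb^{-1/2}$. Thus $\|p(T)\|\le Cb^{-\e/3}$.

Choose a cutoff $0\le\chi\le1$ on the scale $s$, equal to one within distance $s/4$ of $Q$ and supported within distance $s/2$. Then
\begin{equation}\label{filter}
\chi\phi=p(T)\chi\phi+q(T)\chi T\phi+q(T)[T,\chi]\phi .
\end{equation}
We estimate the last term by the Combes--Thomas method. Take $\rho\in C_0^\infty$ with $\rho=c\,b^{\e/3}$ on $Q$, $\rho=0$ on $\supp\nabla\chi$, and $s|\nabla\rho|+s^2|\Delta\rho|\le Cc\,b^{\e/3}$. We have
\[
e^\rho Te^{-\rho}-T=2i\nabla\rho\cdot\Pi+\Delta\rho-|\nabla\rho|^2,\qquad\|\Pi(T-i\beta)^{-1}\|\le Cb^{1/2}/\beta .
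\]
Since $|\nabla\rho|\le Cc\,\beta b^{-1/2}$, a Neumann series gives $\|e^\rho g(T)e^{-\rho}\|\le2$ for small $c$. Hence
\[
\|\one_Q\,q(T)\one_{\supp\nabla\chi}\|\le Cb^{1/2}\exp(-cb^{\e/3}).
\]
The lemma follows from \eqref{filter} and \eqref{cacc} with $d=s/4$.
\end{proof}

\subsection{Approximate monotonicity}

Let $a$ be a bounded continuous vector field with bounded curl $\theta$, and put
\[
\alpha=a_1+ia_2,\qquad \mathcal J_a(\psi):=-2\re\langle D\psi,\alpha\psi\rangle .
\]
Replace $A$ by $A+ta$ in the quadratic forms of \eqref{ladder} and differentiate at $t=0$. For $\psi$ in the form domain this gives
\begin{align}
\frac{d}{dt}\Big|_{t=0}\|(\Pi-ta)\psi\|^2&=\mathcal J_a(\psi)+\langle\psi,\theta\psi\rangle,\label{FH}\\
-2\re\langle\psi,\alpha D^*\psi\rangle&=\mathcal J_a(\psi)+2\langle\psi,\theta\psi\rangle.\label{flip}
\end{align}
The next lemma says that $\mathcal J_a$ is almost nonnegative on the $n$-th band if $\theta\ge0$.

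\begin{lemma}\label{lem:mono}
Let $F$ be a real function with supremum norm and Lipschitz constant at most $w$. Let $\psi$ in the domain of $\Pi^2$ satisfy
\[
\|\psi\|\le w,\qquad\|(D^*D-2nb-F)\psi\|\le wb^{-1/2}.
\]
If $\|a\|_\infty\le1$, $\theta\ge-w/b$ and $b\ge C$, then $\mathcal J_a(\psi)\ge-C/b$. Here $C$ depends only on $n$ and $w$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $w$ at once. Since $DD^*\ge2B\ge b$, the operator $R=(DD^*)^{-1}$ satisfies
\[
\|R\|\le b^{-1},\qquad\|RD\|=\|D^*R\|\le b^{-1/2},\qquad\|D^*RD\|\le1,
\]
where the products are extended by continuity. Put $f=(D^*D-2nb-F)\psi$. From $D\psi=RD(D^*D\psi)$ we obtain
\[
D\psi=b^{1/2}\varphi+\xi,\qquad\varphi:=b^{-1/2}R(2nb+F)D\psi,\qquad\xi:=R[D,F]\psi+RDf .
\]
Here $\|\xi\|\le C/b$ and $\|D^*\xi\|\le Cb^{-1/2}$. If $n=0$, then $\|D\psi\|\le(w/b)\|D\psi\|+C/b$, and therefore $|\mathcal J_a(\psi)|\le C/b$.

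Let $n\ge1$. Then $\|D\psi\|\le Cb^{1/2}$ and $\|\varphi\|\le C$. Moreover $DD^*\varphi=(2nb+F)(\varphi+b^{-1/2}\xi)$. With $F'=F-2(B-b)$, this and \eqref{ladder} give
\[
\|(D^*D-2(n-1)b-F')\varphi\|\le Cb^{-1/2}.
\]
We also have $b^{1/2}D^*\varphi=(2nb+F)\psi+f-D^*\xi$. Setting $g=b/(2nb+F)$, we conclude that $\|\psi-b^{-1/2}gD^*\varphi\|\le Cb^{-3/2}$. By \eqref{flip},
\[
\mathcal J_a(\psi)=-2\re\langle\varphi,g\alpha D^*\varphi\rangle+O(b^{-1})=\mathcal J_{ga}(\varphi)+2\langle\varphi,\theta'\varphi\rangle+O(b^{-1}),
\]
where $\theta'=\nabla\times(ga)$. Since $0<g\le1$ and $|\nabla g|\le C/b$, we have $\theta'\ge-C/b$. The induction hypothesis applies to $\varphi$ and $ga$ and completes the proof.
\end{proof}

\section{Location of the Thresholds}\label{sec:perc}

In this section we prove Theorem~\ref{thm:perc}. The function $W$ is uniformly Lipschitz and increasing in every variable. Statements about $\{W>h\}$ are proved in the same way as those about $\{W<h\}$. We write $\Lambda_r=[-r,r]^2$.

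\medskip\noindent{\bf Proof of (a).}
Mark $z\in\Z^2$ if $\omega_z^{(0)}<\min\supp\nu_0+t$. This has probability at most $t\|v\|_\infty$. The set $\{W<\min W_-+\mu c_ut\}$ is covered by the supports of the $u(\cdot-z)$ with $z$ marked. A component of large diameter $r$ therefore yields a chain of at least $cr$ distinct marked sites with bounded steps. Such a chain starts near the origin with probability at most $C(Ct)^{cr}$. Taking $t$ small gives $h_n^->\min W_-$, and likewise $h_n^+<\max W_+$.

If $h<h'$, the open sets $\{W>h\}$ and $\{W<h'\}$ cover the plane. Hence one of them joins two opposite sides of $\Lambda_r$, and $1\le Cr(\Theta^+(h,r)+\Theta^-(h',r))$. This excludes $h_n^+<h_n^-$. \qed

\medskip\noindent{\bf Proof of (b).}
We use the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}. By ergodicity, $\{W<h\}$ has an unbounded component with probability zero or one. Suppose that it is zero, and let $t>0$. We show that $\Theta^-(h-2t,r)$ decays exponentially. This implies $h\le h_n^-$.

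Discard the scales $k>K$. For $k\le K$, divide each nondegenerate $\supp\nu_k$ into $m$ equal intervals and round each variable down to the left end of its interval. Then lower each variable by one further step, independently with probability $p\in[0,1]$, unless it already has the lowest value. Call the resulting field $W_p$. For large $K$ and $m$ we have $|W_p-W|<t$, and so
\[
\{W<h-2t\}\subset G_p:=\{W_p<h-t\},\qquad\overline{G_p}\subset\{W<h\}.
\]
For integers $r\ge2$ let $\mathcal A_r$ be the event that a path in $G_p$ joins $[0,1]^2$ to $\partial\Lambda_r$. Put $f_r(p)=\PP(\mathcal A_r)$ and $f_0=f_1=1$. If all $\mathcal A_r$ occur, a limit of the starting points lies in an unbounded component of $\{W<h\}$. Hence $f_r(p)\le f_r(1)\to0$.

Call a variable pivotal if changing it alone can change the occurrence of $\mathcal A_r$. This event is decreasing, and each of the $m$ intervals has positive probability. Russo's formula therefore gives $f_r'\ge c\sum_i\PP(i\text{ is pivotal})$, with $c$ independent of $r$ and $p$. By the inequality of \cite{OSSS}, every algorithm that decides $\mathcal A_r$ by reading the variables one at a time satisfies
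\[
f_r(1-f_r)\le\sum_i\PP(i\text{ is read})\,\PP(i\text{ is pivotal}).
\]
For $1\le j\le r$ we explore, unit square by unit square, the components of $G_p\cap\Lambda_r$ that meet $\partial\Lambda_j$. This decides $\mathcal A_r$. The square $y+[0,1]^2$ is examined only if it meets $\partial\Lambda_j$ or is joined to it in $G_p$. This has probability at most $f_k$, where $k=||y|_\infty-j|$. Each variable affects boundedly many squares. Averaging over $j$, we find for all large $r$
\[
f_r'\ge c\,\frac{r}{f_0+\dots+f_{r-1}}\,f_r\qquad\text{on }[0,1].
\]
We apply \cite[Lemma 3.1]{DRT}, after shifting the index and multiplying by a constant. It states that a bounded convergent sequence of increasing functions satisfying this inequality has a threshold $p_1\in[0,1]$: the sequence $f_r(p)$ decays exponentially for $p<p_1$ and has a positive limit for $p>p_1$. Here the limit vanishes, so $p_1=1$ and $f_r(0)$ decays exponentially. \qed

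\medskip\noindent{\bf Proof of (c).}
We combine Zhang's argument \cite[Section 11.3]{G} with the theorem of Burton and Keane \cite{BK} (see also \cite{BLPS}): in a translation invariant site percolation on $\Z^2$, almost surely no cluster has more than two ends. By averaging over shifts, invariance under a sublattice of finite index is enough.

Suppose that $h_n^-<h-t<h+t<h_n^+$. Take a lattice $(m^{-1}\Z)^2$ so fine that $W$ oscillates by less than $t$ on each face. Call a vertex {\em low} if $W<h$ there, and {\em high} otherwise. By (b), almost surely there are infinite nearest neighbor clusters of both types.

Divide $\partial\Lambda_R$, $R$ an integer, into its eight half-sides. An {\em arm} is an infinite self-avoiding path of one type that starts on $\partial\Lambda_R$ and then stays outside $\Lambda_R$. The probability $\pi_R$ that there is no low arm tends to zero as $R\to\infty$. By symmetry and Harris' inequality, a given half-side has no low arm with probability at most $\pi_R^{1/8}$. The same holds for high arms. Thus, for some $R$, with positive probability every half-side has arms of both types. On this event there are eight arms whose types alternate around $\partial\Lambda_R$. By planarity, no two of the four low ones are joined by a low path outside $\Lambda_R$.

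All low vertices belong to the periodic set of vertices where $W_-<h$. This set has only one infinite cluster. Indeed, every infinite cluster contains two vertices that differ by an element of $\Z^2$, and hence contains a periodic, doubly infinite path. Two such paths meet unless their directions are parallel, and in that case both meet the rotation of one of them by $\pi/2$. So there is a deterministic finite connected set $T$ of vertices, with $W_-<h$ on $T$, that contains all possible starting points of low arms.

Now replace each variable of scale $k\le K$ that affects $T$ by the minimum of itself and an independent copy. The law of the new configuration is absolutely continuous with respect to $\PP$. If $K$ is large, then with positive probability the copies are so small that $T$ becomes low, whatever the original configuration. Low vertices stay low, and nothing changes outside a bounded set. So with positive probability there is a low cluster with at least four ends, which is a contradiction. \qed

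\section{Localization}\label{sec:loc}

We turn to Theorem~\ref{thm:crit}. Let $E=(2n+1)b+h$, and let $w_0$ bound $|B_\omega-b|$ and $|V|$. If $(2n+2)w_0+1<|h|\le b$, then by Lemma~\ref{lem:outer} there is no spectrum near $E$. So we assume $|h|\le(2n+2)w_0+1$. We treat the case that \eqref{crit} holds for $\Theta^-$. In the other case one reverses the sign of $\tau$ below, and the inequalities involving $W$.

We need a way to remove a region from the band. Put $\tau=((4n+4)w_0+3)/(\mu c_u)$. For $S\subset\Z^2$ let $H^S$ be the operator with field
\[
B_\omega+\mu\tau\sum_{z\in S}u(\cdot-z),
\]
and let $W^S$ and $\kappa^S$ be the corresponding quantities. Then $H^\emptyset=H$ and $W^S\ge W$. All $H^S$ satisfy \eqref{standing} with one constant $w$. For large $b$, Lemma~\ref{lem:outer} gives
\begin{equation}\label{gap}
\dist\big(E,\sigma(H^{\Z^2})\big)\ge2\qquad\text{for all }\omega .
\end{equation}

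\subsection{A Wegner estimate for small squares}

\begin{lemma}\label{lem:wegner}
There is $c>0$ such that for large $b$, every $S$, and every open square $\Lambda$ of side $r\in[1,cb]$,
\[
\PP\{\kappa^S(\Lambda,E)\le\eta\}\le b^8\eta,\qquad0<\eta\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be $1$-Lipschitz, equal to one within distance one of $\Lambda$, and zero beyond distance two. Let $B$ be the field of $H^S$. Let $\hat H$ have field $b+\chi(B-b)$ and potential $w'+\chi(V-w')$, where $w'$ is a large constant. By locality, $\kappa^S(\Lambda,E)\ge\dist(E,\sigma(\hat H))$.

Let $\psi$ be a unit vector in the spectral subspace of $\hat H$ for $[E-1,E+1]$. Lemma~\ref{lem:outer}, applied to $\hat H-\chi(V-w')$, gives
\[
w'-(2n+2)w\le1+(w'+w)\|\chi\psi\| .
\]
We fix $w'$ so large that this implies $\|\chi\psi\|\ge\frac12$. By \eqref{weyl}, the subspace then has dimension at most $Cbr^2\le Cb^3$.

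Let $Z$ be the set of $z\in\Z^2$ with $\chi\,u(\cdot-z)\not\equiv0$. Fix all variables except the $\omega_z^{(0)}$, $z\in Z$, and add the same number $t$ to each of these, staying inside $[-\sigma_0,\sigma_0]^Z$. The field of $\hat H$ changes by $t\theta$, where $\theta=\mu\chi U\ge0$. Convolution with the Biot--Savart kernel gives a divergence free $a$ with curl $\theta$ and $\|a\|_\infty\le Cr$. So we have an analytic family of operators, whose eigenvalues in $(E-1,E+1)$ lie on analytic branches $\lambda(t)$.

A normalized eigenfunction solves $(D^*D-2nb-F)\psi=0$, where the supremum norm and Lipschitz constant of $F$ are at most $C$. By \eqref{FH} and Lemma~\ref{lem:mono}, applied to $a/(Cr)$,
\[
\lambda'(t)=\langle\psi,\theta\psi\rangle+\mathcal J_a(\psi)\ge\frac{\mu c_u}4-\frac{Cr}b\ge\frac{\mu c_u}8
\]
if $c$ is small. Also $|\lambda'|\le Crb^{1/2}\le b^2$. Divide the range of $t$ into $Cb^2$ intervals of length at most $b^{-2}/2$. A branch that comes within $\eta$ of $E$ in one of them stays in $(E-1,E+1)$ throughout that interval. There are at most $Cb^3$ such branches, and each spends time at most $C\eta$ within $\eta$ of $E$. Hence $\dist(E,\sigma(\hat H))\le\eta$ on a set of $t$ of measure at most $Cb^5\eta$.

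On each line in the direction $(1,\dots,1)$, the joint density $\prod_{z\in Z}v(\omega_z^{(0)})$ is essentially bounded by its variation along that line. The integral of this variation over all lines is at most $|Z|\operatorname{Var}(v)\le Cb^2$. The lemma follows by Fubini's theorem.
\end{proof}

\subsection{The initial length scale estimate}

As in \cite{CH,W}, we cut off along a contour in the classically forbidden region. Set
\[
r=\lceil10b^{1-\e}\rceil,\qquad\ell_0=r\lceil b\rceil,\qquad I=[E-b^{-3004},E+b^{-3004}].
\]
For large $b$ we have $b^{3/2}\le\ell_0\le b^2$.

\begin{lemma}\label{lem:init}
For large $b$ and every $S$, each $\ell_0$-cell is, with probability at least $1-\ell_0^{-1000}$, $(\frac1{100},e^{\ell_0})$-good for $H^S$ at all energies in $I$.
\end{lemma}

\begin{proof}
By \eqref{crit} and Lemma~\ref{lem:wegner}, outside an event of probability $Cb^{12-3000}\le\ell_0^{-1000}$ every $r$-cell $Q$ in the given $\ell_0$-cell has two properties. All components of $\{W<h+\delta\}$ that meet $Q^*$ have diameter less than $r/10$, and $\kappa^S(Q^*,E)\ge b^{-3000}$.

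Fix such a $Q$. Let $O$ be the union of the open $1$-neighborhood of $Q$ and all components of $\{W<h+\delta\}$ that meet this neighborhood. Then $W^S\ge W\ge h+\delta$ on $\partial O$. Let $d=c\delta$, with $c$ so small that $W^S$ varies by at most $\delta/2$ over distances $4d$. By Lemma~\ref{lem:forb}, all $s$-cells that meet the $4d$-neighborhood of $\partial O$ are $(\frac1{100},b)$-good.

Let $X$ be the $2d$-neighborhood of $\partial O$, let $\phi\in H^2_{\rm loc}$, and put $f=(H^S-E)\phi$. Iterating \eqref{sum} $\lfloor d/(2s)\rfloor$ times, we get
\[
\|\phi\|_X\le\exp(-cb^{\e/3})\|\phi\|_{Q^*}+4b\|f\|_{Q^*}.
\]
Let $\chi$ be $\one_O$ mollified at radius $d$. It equals one on $Q$ and is supported in $Q^*$. By \eqref{cacc},
\[
\|\phi\|_Q\le b^{3000}\|(H^S-E)\chi\phi\|\le Cb^{3001}\big(\|\phi\|_X+\|f\|_{Q^*}\big).
\]
Thus $Q$ is $(\frac1{600},b^{3003})$-good at $E$. By \eqref{sum}, the $\ell_0$-cell is $(\frac1{200},3b^{3003})$-good at $E$. Moving the energy within $I$ increases the first constant by at most $3/b$.
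\end{proof}

\subsection{Resonances in large squares}

In this subsection and the next, ``large $\ell$'' means that $\ell\ge M$ for the energies considered, and that $\ell$ exceeds a constant depending only on $\mu,u,v,\sigma_0$ and $\tau$. For large $b$, every $\ell\ge\ell_0$ is large. Put $R=1+2\sigma_0+|\tau|$.

\begin{lemma}\label{lem:cartan}
Let $\ell$ be large, and let the open square $\Lambda$ be tiled by $\ell$-cells. Let $H_0$ be an operator with bounded field for which all these cells are $(\frac1{100},e^\ell)$-good at $E$. Let $Z\subset\Z^2$ with $1\le|Z|\le\ell^3$. For $t\in\R^Z$ let $H_t$ be obtained by adding $\mu\sum_{z\in Z}t_zu(\cdot-z)$ to the field, and let $\kappa_t$ refer to $H_t$. Then
\[
\big|\{t\in[-R,R]^Z:\ \kappa_t(\Lambda,E)\le2e^{-\ell^{50}}\}\big|\le e^{-\ell^4}.
\]
\end{lemma}

\begin{proof}
Let $a_z$ be the Biot--Savart potential of $\mu u(\cdot-z)$. It is divergence free, and $|a_z(x)|\le C/(1+|x-z|)$. For $\zeta\in\C^Z$ with $|\zeta|_\infty<7R$ put $a_\zeta=\sum\zeta_za_z$. Write $H_0=\Pi^2+V$ and define
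\[
G=(\Pi^2+1)^{-1},\qquad X(\zeta)=-2a_\zeta\cdot\Pi+a_\zeta\cdot a_\zeta,\qquad Y(\zeta)=1+E-V-X(\zeta).
\]
Then $H_t=H_0+X(t)$. Since $a_z\cdot\Pi$ is symmetric, both $XG^{1/2}$ and $G^{1/2}Y$ extend to bounded operators, of norm at most $\ell^7$. Let $t\in[-R,R]^Z$, let $\phi\in H^2$ be supported in $\Lambda$, and put $f=(H_t-E)\phi$. Then
\begin{equation}\label{ell}
\phi=Gf+GY(t)\phi .
\end{equation}
We construct two analytic operator functions that nearly reproduce $\phi$. One vanishes at $\zeta=0$, and the other has small rank.

\smallskip\noindent\underline{Step 1.}
By \eqref{sum}, $\|\phi\|\le4e^\ell\|(H_0-E)\phi\|$. So on functions supported in $\Lambda$ the operator $H_0-E$ has a left inverse $R_0$ with $\|R_0\|\le4e^\ell$. Insert \eqref{ell} in the last term of $\phi=R_0f-R_0X(t)\phi$. With $K_1(\zeta)=-R_0X(\zeta)GY(\zeta)$ we obtain
\[
\|\phi-K_1(t)\phi\|\le e^{2\ell}\|f\|,\qquad\|K_1(\zeta)\|\le e^{2\ell},\qquad K_1(0)=0 .
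\]

\noindent\underline{Step 2.}
For a cell $Q$ of $\Lambda$, goodness shows that the linear map
\[
\big(\tfrac1{100}\varphi|_{Q^*},\ e^\ell(H_0-E)\varphi|_{Q^*}\big)\mapsto\varphi|_Q,\qquad\varphi\in H^2_{\rm loc},
\]
has norm at most $\sqrt2$. Extend it to $L^2(Q^*)\oplus L^2(Q^*)$ with the same norm. This gives operators $\Phi_Q,\Psi_Q:L^2(Q^*)\to L^2(Q)$ with
\begin{equation}\label{param}
\varphi|_Q=\Phi_Q\varphi+\Psi_Q(H_0-E)\varphi,\qquad\|\Phi_Q\|\le\tfrac1{50},\quad\|\Psi_Q\|\le2e^\ell .
\end{equation}
Call $Q$ {\em far} if $\dist(Q^*,Z)\ge\ell^5$. Near such a $Q^*$ we have $a_\zeta=\nabla\lambda_{Q,\zeta}$, with $\lambda_{Q,\zeta}$ smooth, linear in $\zeta$, real for real $\zeta$, and bounded by $C|Z|\ell^{-4}\le C/\ell$. On $Q^*$ we have $H_t=e^{i\lambda_{Q,t}}H_0e^{-i\lambda_{Q,t}}$. The operator
\[
\Phi(\zeta)=\sum_{Q\text{ far}}e^{i\lambda_{Q,\zeta}}\,\Phi_Q\,e^{-i\lambda_{Q,\zeta}}
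\]
is analytic in $\zeta$ and has norm at most $\frac14$. Let $\Lambda'$ be the union of the remaining cells of $\Lambda$. Applying \eqref{param} to $e^{-i\lambda_{Q,t}}\phi$ for each far $Q$ gives
\[
\|\phi-\one_{\Lambda'}\phi-\Phi(t)\phi\|\le6e^\ell\|f\|.
\]
On $\Lambda'$ we use \eqref{ell}. By the diamagnetic inequality,
\[
\|\one_{\Lambda'}G^{1/2}\|_4^4=\|\one_{\Lambda'}G\one_{\Lambda'}\|_2^2\le C|\Lambda'|\le C\ell^{13}.
\]
Hence $\one_{\Lambda'}G^{1/2}=F+F'$, where $\operatorname{rank}F\le\ell^{42}$, $\|F\|\le1$ and $\|F'\|\le\ell^{-7}/4$. The operator
\[
K_2(\zeta)=\big(1-\Phi(\zeta)-F'G^{1/2}Y(\zeta)\big)^{-1}FG^{1/2}Y(\zeta)
\]
is therefore analytic, with $\|K_2(\zeta)\|\le2\ell^7$ and $\|\phi-K_2(t)\phi\|\le14e^\ell\|f\|$.

\smallskip\noindent\underline{Step 3.}
The product $K=K_2K_1$ has rank at most $\ell^{42}$ and norm at most $e^{3\ell}$. It satisfies $K(0)=0$ and $\|(1-K(t))\phi\|\le e^{3\ell}\|f\|$. The function $d(\zeta)=\det(1-K(\zeta))$ is analytic, and $d(0)=1$. Both $|d|$ and, where $d\ne0$, $|d|\,\|(1-K)^{-1}\|$ are bounded by $\det(1+|K|)\le e^{\ell^{44}}$; see \cite[Chapter V, Theorem 5.1]{GoK}. Thus
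\[
\kappa_t(\Lambda,E)\ge e^{-3\ell-\ell^{44}}|d(t)| .
\]
By Lemma~\ref{lem:A}, $|d(t)|>e^{-\ell^{49}}$ outside a set of measure $C|Z|(2R)^{|Z|}e^{-\ell^5}\le e^{-\ell^4}$.
\end{proof}

\subsection{Multi-scale Analysis: Proof of Theorem \ref{thm:crit}}

We follow the scheme of von Dreifus and Klein \cite{DK}, run for all $H^S$ simultaneously. From now on $E$ ranges over $I$. Define
\[
\ell_{k+1}=\ell_k^{100},\qquad\eta_k=\tfrac1{12}e^{-\gamma_k\ell_k},\qquad\gamma_{k+1}=\gamma_k-\ell_{k+1}^{-1/4},
\]
where $\gamma_0$ is determined by $\eta_0=\frac1{100}$. Then $1/\ell_0\le\gamma_k\le1$ and $\eta_k\le\frac1{100}$. An $\ell_k$-cell is {\em good} if it is $(\eta_k,e^{\ell_k})$-good, and {\em bad} otherwise. Badness is an open condition on $(\omega,E)$. Two cells of the same size are {\em distant} if their indices differ by at least $4$ in the maximum norm. Distant cells depend on disjoint sets of variables. We abbreviate $\ell=\ell_k$, $L=\ell_{k+1}$ and $N=600$.

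\begin{lemma}\label{lem:step}
Let $Q$ be an $L$-cell. If at most $32N$ of the $\ell$-cells that tile $Q^*$ are bad at $E$, and $\kappa(Q^*,E)\ge e^{-\sqrt L}$, then $Q$ is good at $E$.
\end{lemma}

\begin{proof}
The set $Q^*\setminus Q$ consists of $m=L/\ell$ concentric rings of $\ell$-cells, which we number outwards. Let $y_i$ be the norm of $\phi$ on the $i$-th ring, $y_0=\|\phi\|_Q$, and $F=\|(H-E)\phi\|_{Q^*}$. We may assume $y_0>e^LF$.

Cutting off in the middle of ring $i$ and using \eqref{cacc} with $d=1$, we get $y_j\le e^{2\sqrt L}\max(y_i,F)$ for $j<i$. The case $j=0$ shows that $y_i\ge6e^\ell F$ for all $i$. Hence
\begin{equation}\label{nodrop}
y_i\ge e^{-2\sqrt L}y_j\qquad\text{for }j\le i .
\end{equation}
If $0<i<m$ and ring $i$ contains only good cells, then \eqref{sum} gives $y_i\le6\eta_k\max(y_{i-1},y_i,y_{i+1})+y_i/2$, so that
\[
y_i\le e^{-\gamma_k\ell}\max(y_{i-1},y_{i+1}).
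\]
Suppose this holds for all $i$ with $i_1<i<i_2$, and let $y_j$ be the minimum of $y_{i_1},\dots,y_{i_2}$. Going away from $j$ in either direction, every step after the first multiplies $y$ by at least $e^{\gamma_k\ell}$. Thus $y_{i_1}y_{i_2}\ge e^{\gamma_k\ell(i_2-i_1-2)}y_j^2$, and by \eqref{nodrop}
\[
y_{i_2}\ge\exp\big(\gamma_k\ell(i_2-i_1-2)-4\sqrt L\big)\,y_{i_1}.
\]
The rings that contain bad cells divide $[0,m]$ into at most $32N+1$ such intervals. Therefore $y_m\ge\exp(\gamma_kL-C\sqrt L)\,y_0\ge y_0/\eta_{k+1}$.
\end{proof}

Let $\pi_k$ be the supremum of the probabilities
\[
\PP\{Q\text{ is bad for }H^S\text{ at }E\},\qquad\PP\{Q,Q'\text{ are bad for }H^S\text{ at a common energy in }I\},
\]
taken over all $S\subset\Z^2$, all $E\in I$ and all distant $\ell_k$-cells $Q,Q'$.

\begin{proposition}\label{prop:msa}
For all $k\ge0$ we have $\pi_k\le\ell_k^{-q_k}$, where $q_k=1000\cdot2^k$.
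\end{proposition}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:init}. Assume the bound for $k$, and fix $S$ and an $L$-cell $Q$. We first show that for each $E\in I$
\begin{equation}\label{weak}
\PP\{\kappa^S(Q^*,E)\le2e^{-\sqrt L}\}\le(L^3\pi_k)^N+e^{-\ell}.
\end{equation}
Call an $\ell$-cell of $Q^*$ {\em suspect} if it is bad at $E$ for some $H^{S\cup Z}$, where $Z$ is the set of lattice points in a union of $\ell$-cells. Only the $5\times5$ block of cells around it matters. So a cell is suspect with probability at most $2^{25}\pi_k$, and these events are independent for pairwise distant cells. Among more than $16N$ cells there are $N$ pairwise distant ones. Hence, outside an event of probability $(L^3\pi_k)^N$, at most $16N$ cells are suspect.

In that case let $Z$ be the set of lattice points in the blocks around the suspect cells. Then $|Z|\le\ell^3$, and there are at most $(10L^2)^{16N}$ possibilities for $Z$. For $H^{S\cup Z}$, all $\ell$-cells of $Q^*$ are $(\frac1{100},e^\ell)$-good. For cells that are not suspect, this holds by definition. Near a suspect cell the field is that of $H^{\Z^2}$, and the claim follows from \eqref{gap} and \eqref{cacc} with $d=\ell/4$.

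If $Z$ is empty, then $\kappa^S(Q^*,E)\ge e^{-\ell}/4$ by \eqref{sum}. Now fix a nonempty $Z$, and all variables other than $\omega_z^{(0)}$, $z\in Z$. Suppose that for some value of these remaining variables all cells are $(\frac1{100},e^\ell)$-good for $H^{S\cup Z}$. Take that operator as $H_0$ in Lemma~\ref{lem:cartan}. Then $H^S=H_t$, where $t\in[-R,R]^Z$ is a fixed translate of $(\omega_z^{(0)})_{z\in Z}$. So the conditional probability of the event in \eqref{weak} is at most $\|v\|_\infty^{|Z|}e^{-\ell^4}$. Summing over $Z$ proves \eqref{weak}.

Next, if more than $32N$ cells of $Q^*$ are bad at a common energy, then $2N$ of them are pairwise distant. We group these into $N$ pairs. By independence, this event has probability at most $(L^5\pi_k)^N$.

Finally, let $Q'$ be an $L$-cell distant from $Q$. Suppose that $\kappa^S(Q^*,E)$ and $\kappa^S(Q'^*,E)$ are both less than $e^{-\sqrt L}$ for some $E\in I$. Then $E$ is within $e^{-\sqrt L}$ of a Dirichlet eigenvalue of $Q^*$. The point $E'\in I$ closest to that eigenvalue satisfies $\kappa^S(Q'^*,E')\le2e^{-\sqrt L}$. By \eqref{weyl} there are at most $L^3$ such points $E'$, and they are independent of $\kappa^S(Q'^*,\cdot)$. So \eqref{weak} applies to each of them.

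Together with Lemma~\ref{lem:step}, these bounds give
\[
\pi_{k+1}\le L^4\big((L^5\pi_k)^N+e^{-\ell}\big).
\]
Here $(L^5\pi_k)^N\le\ell^{-300q_k}=L^{-3q_k}$. Also $e^{-\ell}\le L^{-3q_k}$, because $q_k\le1000\log\ell$. Thus $\pi_{k+1}\le L^{-2q_k}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:crit}.}
We take $S=\emptyset$ and show that $H$ is localized in $I$. By \eqref{weyl}, the operator $(1+|x|)^{-2}\one_I(H)$ is Hilbert--Schmidt. Hence for spectrally almost every $E\in I$ there is a nonzero solution $\psi\in H^2_{\rm loc}$ of $H\psi=E\psi$ with $(1+|x|)^{-2}\psi\in L^2$; see \cite{KKS}. For the spectral statement it suffices to show that, almost surely, all such solutions decay exponentially.

For $y\in\Z^2$ let $Q_k(y)$ be the $\ell_k$-cell containing $y$. By Proposition~\ref{prop:msa} and the Borel--Cantelli lemma, the following holds almost surely, for every $y$ and all large $k$. No $\ell_k$-cell that is distant from $Q_k(y)$ and lies within $100\ell_{k+1}$ of the origin is bad at the same energy in $I$ as $Q_k(y)$.

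Choose $y$ with $\one_y\psi\ne0$. Then $Q_k(y)$ is bad at $E$ for large $k$, since $\eta_k\ell_k^2\to0$. For $20\ell_k\le|x|_\infty\le20\ell_{k+1}$ we may therefore iterate \eqref{sum} $\lfloor|x|_\infty/(2\ell_k)\rfloor$ times, starting from $Q_k(x)$. This gives
\[
\|\one_x\psi\|\le C_\psi|x|^2\exp\big(-|x|_\infty/(4\ell_0)\big).
\]

For the correlator we argue as in \cite{GK}. Put $\varrho_E(x)=\|(1+|\cdot-x|)^{-2}P_E\|_2$. By \eqref{weyl}, $\sum_{E\in I}\varrho_E(x)^2\le C\ell_0$. We always have $\|\one_xP_E\|_2\le C\varrho_E(x)$. If $Q_k(x)$ is good at $E$, then $\|\one_xP_E\|_2\le C\eta_k\ell_k^2\varrho_E(x)$. For $5\ell_k\le|x-y|_\infty<5\ell_{k+1}$ the cells $Q_k(x)$ and $Q_k(y)$ are distant, so the Cauchy--Schwarz inequality gives
\[
\EE\,\Gamma_I(x,y)\le C\ell_0\big(\eta_k\ell_k^2+\pi_k\big).
\]
This decays faster than every power of $\ell_{k+1}$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}(a).}
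For large $b$ and all $h\le h_n^--\e$,
\[
\Theta^-(h+b^{-1/4},b^{3/4})\le\Theta^-(h_n^--\e/2,b^{3/4})\le b^{-3000}.
\]
The case $h\ge h_n^++\e$ is analogous. By Theorem~\ref{thm:crit}, $H$ is localized near each point of the compact set $\cB_n\setminus J$. Localization is preserved under finite unions and passage to subsets. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor:hat}, part (a).}
Here $W$ is the piecewise linear interpolation of the values $(2n+1)\mu\omega_z^{(0)}$ on the triangular lattice obtained by adding the diagonals of direction $(1,1)$ to $\Z^2$. Every triangle or edge that meets $\{W<h\}$ has a vertex in this set. So every path in $\{W<h\}$ is followed, at bounded distance, by a lattice path of vertices in $\{W<h\}$. These vertices form a Bernoulli site percolation.

For site percolation on the triangular lattice with density $p<\frac12$, the origin is connected to distance $r$ with probability at most $Ce^{-r/\xi(p)}$. Here $C$ is absolute, and $\xi(p)=(\frac12-p)^{-4/3+o(1)}$ as $p\uparrow\frac12$; see \cite{SW} and \cite[Section 7]{N}.

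Let $0<\e'<\min(\e,\frac14)$, $\delta=b^{-1/2+\e'}$ and $h_c=(2n+1)\mu m$. At the level $h_c-\delta$ the density is at most $\frac12-c\delta$. Hence $\Theta^-(h_c-\delta,r)\le C\exp(-crb^{-2/3})$ for large $b$. So \eqref{crit} holds, with $\e'$ in place of $\e$, for all $h\le h_c-2\delta$. In the same way it holds for $h\ge h_c+2\delta$. We conclude as in the preceding proof. \qed

\section{Failure of Localization in the Window}\label{sec:deloc}

Since $\Gamma_{\cB_n}=\Gamma_{\cB_n\cap J}+\Gamma_{\cB_n\setminus J}$, part (b) of Theorem~\ref{thm:main} and of Corollary~\ref{cor:hat} follows from part (a) and the next proposition. The obstruction is the Hall conductance, as in \cite{BES,GKS}. Its evaluation in an eigenbasis follows the idea of \cite{EGS}. We give the argument because the field is not constant.

\begin{proposition}
Let $b$ be large. If the spectrum of $H$ in $\cB_n$ is almost surely pure point, then $\sum_x|x|^2\,\EE\,\Gamma_{\cB_n}(0,x)=\infty$.
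\end{proposition}

\begin{proof}
\underline{Step 1.}
Consider any operator with $|B-b|\le w_0$ and $|V|\le w_0$, and let $P=\one_{\cB_n}(H)$. By Lemma~\ref{lem:outer}, $P$ is a Riesz integral over a circle at distance at least $b/2$ from the spectrum. The Combes--Thomas argument shows that $\|\one_xP\one_y\|$ decays exponentially, and $\|\one_xP\one_y\|_1\le C$ by \eqref{weyl}. Hence $\|\one_xP\one_y\|_2\le Ce^{-c|x-y|}$, uniformly in $B$ and $V$.

Let $\Lambda_j$ now denote the indicator function of $\{x_j\ge0\}$, $j=1,2$. Then
\[
\varsigma(P):=\Tr[P\Lambda_1P,P\Lambda_2P]=\Tr P\big[[P,\Lambda_1],[P,\Lambda_2]\big]
\]
is the trace of a trace class operator. It is an absolutely convergent sum of the gauge invariant numbers $\Tr(\one_xP\one_yP\one_zP\one_x)$. The coefficients are bounded, and they vanish unless each coordinate axis separates two of the three unit squares.

Suppose that two such operators have the same $B$ and $V$ on $[-r,r]^2$, and let $P,P'$ be their projections. After a gauge transformation, the resolvent identity with a cutoff and the Combes--Thomas bound give $\|(P-P')\one_y\|\le C_ye^{-cr}$. The trace norm bound turns this into a Hilbert--Schmidt bound on $\one_x(P-P')\one_y$. By dominated convergence, $|\varsigma(P)-\varsigma(P')|\to0$ uniformly as $r\to\infty$.

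The number $\varsigma(P)$ does not change when the axes are translated by a lattice vector. Indeed, let $\Lambda_1'$ be a translate of $\Lambda_1$ and $X=P(\Lambda_1-\Lambda_1')P$. The operator $[X,\Lambda_2]$ is trace class. Its trace is zero because it is off-diagonal with respect to $\Lambda_2$, and its compression to the range of $1-P$ vanishes. So $\Tr[X,P\Lambda_2P]=\Tr P[X,\Lambda_2]P=0$. The other axis is treated in the same way.

Now replace $B,V$ by $b,0$ outside $[-r,r]^2$. Moving the origin to infinity shows that $\varsigma$ for the new operator equals its value for the $n$-th Landau projection. That value has modulus $1/(2\pi)$ \cite{ASS}. Letting $r\to\infty$, we obtain $\varsigma(P)\ne0$.

\smallskip\noindent\underline{Step 2.}
Write $\Gamma=\Gamma_{\cB_n}$, and suppose that the spectrum in $\cB_n$ is almost surely pure point and that the sum in the proposition is finite. By gauge invariance, $\EE\,\Gamma(x,y)$ depends only on $x-y$, and $\Gamma\le C$ by \eqref{weyl}. At most $C|z|^2$ pairs of unit squares in opposite quadrants have difference $z$. Therefore, almost surely,
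\begin{equation}\label{opp}
\sum_{x,y\text{ in opposite quadrants}}\Gamma(x,y)^2<\infty .
\end{equation}
Also $\sum_y\Gamma(x,y)<\infty$ for all $x$, so that each $P_E$, $E\in\cB_n$, has finite rank. Computing the trace in an eigenbasis, we find
\[
\varsigma(P)=\sum_E\sum_{E'\ne E}(t_{EE'}-t_{E'E}),\qquad t_{EE'}=\Tr(P_E\Lambda_1P_{E'}\Lambda_2P_E).
\]
Fix $E\ne E'$. Let $m_1,\dots,m_4$ be the sums of $\|\one_xP_E\|_2\|\one_xP_{E'}\|_2$ over the four quadrants, numbered cyclically with $m_1$ the largest. Since $P_EP_{E'}=0$, replacing $\Lambda_j$ by $1-\Lambda_j$ does not change $|t_{EE'}|$. We choose the two half-planes that avoid the quadrant of $m_1$ and get
\[
|t_{EE'}|\le(m_2+m_3)(m_3+m_4)\le3(m_1m_3+m_2m_4).
\]
By \eqref{opp} the right side is summable over $E$ and $E'$. So the double series converges absolutely, and it vanishes by antisymmetry. This contradicts Step 1.
\end{proof}

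\appendix

\section{Cartan's estimate}

We use the following classical result \cite[Lecture 11]{L}. Let $g$ be analytic near the disc $|z|\le2e$, with $g(0)=1$ and $|g|\le e^K$, $K>0$, and let $0<\eta<1$. Then $\log|g(z)|>-K\log(15e^3/\eta)$ for all $|z|\le1$ outside a union of discs whose radii sum to at most $\eta$.

\begin{lemma}\label{lem:A}
Let $d$ be analytic on $\{\zeta\in\C^m:|\zeta|_\infty<7R\}$, with $d(0)=1$ and $|d|\le e^K$, $K>0$. Then for $s>0$
\[
\big|\{t\in[-R,R]^m:\ |d(t)|\le e^{-Ks}\}\big|\le Cm(2R)^me^{-s},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $t=\rho\vartheta$ with $0\le\rho\le1$ and $|\vartheta|_\infty=R$. The normalized Lebesgue measure of the cube is the product of $m\rho^{m-1}d\rho$ and a probability measure in $\vartheta$. For each $\vartheta$, the quoted result, applied to $g(z)=d(z\vartheta)$, bounds the measure of the exceptional set of $\rho$ by $Ce^{-s}$.
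\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} Avron, J., Seiler, R., Simon, B.: Charge deficiency, charge transport and comparison of dimensions. Commun. Math. Phys. {\bf 159} (1994), 399--422.

\bibitem{BES} Bellissard, J., van Elst, A., Schulz-Baldes, H.: The noncommutative geometry of the quantum Hall effect. J. Math. Phys. {\bf 35} (1994), 5373--5451.

\bibitem{BLPS} Benjamini, I., Lyons, R., Peres, Y., Schramm, O.: Group-invariant percolation on graphs. Geom. Funct. Anal. {\bf 9} (1999), 29--66.

\bibitem{B} Bourgain, J.: An approach to Wegner's estimate using subharmonicity. J. Stat. Phys. {\bf 134} (2009), 969--978.

\bibitem{BK} Burton, R., Keane, M.: Topological and metric properties of infinite clusters in stationary two-dimensional site percolation. Israel J. Math. {\bf 76} (1991), 299--316.

\bibitem{CH} Combes, J.-M., Hislop, P.D.: Landau Hamiltonians with random potentials: localization and the density of states. Commun. Math. Phys. {\bf 177} (1996), 603--629.

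\bibitem{DGR} Dombrowski, N., Germinet, F., Raikov, G.: Splitting of the Landau levels by magnetic perturbations and Anderson transition in 2D-random magnetic media. arXiv:1005.2789.

\bibitem{DK} von Dreifus, H., Klein, A.: A new proof of localization in the Anderson tight binding model. Commun. Math. Phys. {\bf 124} (1989), 285--299.

\bibitem{DRT} Duminil-Copin, H., Raoufi, A., Tassion, V.: Sharp phase transition for the random-cluster and Potts models via decision trees. Ann. of Math. {\bf 189} (2019), 75--99.

\bibitem{EGS} Elgart, A., Graf, G.M., Schenker, J.: Equality of the bulk and edge Hall conductances in a mobility gap. Commun. Math. Phys. {\bf 259} (2005), 185--221.

\bibitem{EH1} Erd\H os, L., Hasler, D.: Wegner estimate and Anderson localization for random magnetic fields. Commun. Math. Phys. {\bf 309} (2012), 507--542.

\bibitem{EH2} Erd\H os, L., Hasler, D.: Anderson localization at band edges for random magnetic fields. J. Stat. Phys. {\bf 146} (2012), 900--923. Numbering as in arXiv:1103.3744.

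\bibitem{GK} Germinet, F., Klein, A.: New characterizations of the region of complete localization for random Schr\"odinger operators. J. Stat. Phys. {\bf 122} (2006), 73--94.

\bibitem{GKS} Germinet, F., Klein, A., Schenker, J.: Dynamical delocalization in random Landau Hamiltonians. Ann. of Math. {\bf 166} (2007), 215--244.

\bibitem{GHK} Ghribi, F., Hislop, P.D., Klopp, F.: Localization for Schr\"odinger operators with random vector potentials. arXiv:0708.1774.

\bibitem{GoK} Gohberg, I., Krein, M.: Introduction to the Theory of Linear Nonselfadjoint Operators. Amer. Math. Soc., 1969.

\bibitem{G} Grimmett, G.: Percolation. Second edition, Springer, 1999.

\bibitem{HK} Hislop, P.D., Klopp, F.: The integrated density of states for some random operators with nonsign definite potentials. J. Funct. Anal. {\bf 195} (2002), 12--47.

\bibitem{KKS} Klein, A., Koines, A., Seifert, M.: Generalized eigenfunctions for waves in inhomogeneous media. J. Funct. Anal. {\bf 190} (2002), 255--291.

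\bibitem{KNNN} Klopp, F., Nakamura, S., Nakano, F., Nomura, Y.: Anderson localization for 2D discrete Schr\"odinger operators with random magnetic fields. Ann. Henri Poincar\'e {\bf 4} (2003), 795--811.

\bibitem{K} Kr\"uger, H.: Localization for random operators with non-monotone potentials with exponentially decaying correlations. Ann. Henri Poincar\'e {\bf 13} (2012), 543--598.

\bibitem{LS} Leinfelder, H., Simader, C.: Schr\"odinger operators with singular magnetic vector potentials. Math. Z. {\bf 176} (1981), 1--19.

\bibitem{L} Levin, B.Ya.: Lectures on Entire Functions. Amer. Math. Soc., 1996.

\bibitem{N} Nolin, P.: Near-critical percolation in two dimensions. Electron. J. Probab. {\bf 13} (2008), 1562--1623.

\bibitem{OSSS} O'Donnell, R., Saks, M., Schramm, O., Servedio, R.: Every decision tree has an influential variable. Proc. 46th IEEE FOCS (2005), 31--39.

\bibitem{RT} Rozenblum, G., Tashchiyan, G.: On the spectral properties of the perturbed Landau Hamiltonian. Comm. Partial Differential Equations {\bf 33} (2008), 1048--1081.

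\bibitem{SW} Smirnov, S., Werner, W.: Critical exponents for two-dimensional percolation. Math. Res. Lett. {\bf 8} (2001), 729--744.

\bibitem{T} Trugman, S.A.: Localization, percolation, and the quantum Hall effect. Phys. Rev. B {\bf 27} (1983), 7539--7546.

\bibitem{U} Ueki, N.: Wegner estimate and localization for random magnetic fields. Osaka J. Math. {\bf 45} (2008), 565--608.

\bibitem{U2} Ueki, N.: Wegner estimates, Lifshitz tails, and Anderson localization for Gaussian random magnetic fields. J. Math. Phys. {\bf 57} (2016), 071502.

\bibitem{W} Wang, W.-M.: Microlocalization, percolation, and Anderson localization for the magnetic Schr\"odinger operator with a random potential. J. Funct. Anal. {\bf 146} (1997), 1--26.

\end{thebibliography}

\end{document}
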